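# Lagrangian monodromy without Gromov compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porcelli proved that a Hamiltonian diffeomorphism preserving a closed, relatively exact Lagrangian $L$ acts as the identity on $\Sigma^\infty_+L\wedge R$, for every ring spectrum $R$ satisfying an orientation hypothesis. We give a short proof in which one elementary inequality replaces the compactness theory of holomorphic curves. The inequality is a scale-invariant $L^p$ bound on the derivative, with $p>2$. At scale one it makes the moduli space compact. At large scale it shows that the two sides of a long strip have nearby images.

## 1. Introduction

Let $(M^{2n},\omega)$ be a symplectic manifold. Let $L\subset M$ be a closed connected Lagrangian that is *relatively exact*, meaning that $\omega$ vanishes on $\pi_2(M,L)$. Let $D\subset\mathbb C$ be the closed unit disc, with coordinate $z=x+iy$. Let $\mathcal D$ be the space of smooth null-homotopic maps $w:(D,\partial D)\to(M,L)$, and put $\mathrm{ev}(w)=w(-i)\in L$.

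A family of discs in $\mathcal D$, parametrised by a finite CW complex, has an *index bundle*. To define it, choose real Cauchy–Riemann operators on the pairs $(w^*TM,w^*TL)$, make them surjective by adding linear maps defined on $\mathbb R^k$, and set $\mathrm{Ind}=\ker-\mathbb R^k$. Its stable class does not depend on the choices. For a ring spectrum $R$, the orientation hypothesis is:

**(O)** For every such family, $\mathrm{Ind}-\mathrm{ev}^*TL$ is $R$-orientable.

Call $M$ *geometrically bounded* if it has a compatible almost complex structure $J$ whose metric is complete, with bounded curvature and positive injectivity radius.

**Theorem.** *Let $M$ be a product of closed and Liouville manifolds, or any geometrically bounded symplectic manifold. Let $\psi^t$ be a Hamiltonian isotopy with $\psi^1(L)=L$, and put $\varphi=\psi^1|_L$. If* (O) *holds, then*
$$\varphi:\Sigma^\infty_+L\wedge R\longrightarrow\Sigma^\infty_+L\wedge R$$
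*is homotopic to the identity as a map of $R$-modules.*

This contains the main theorem of Porcelli [P, Theorem 1.8]. His Assumption 1.7 is (O) for a larger space of discs, which contains $\mathcal D$.

### Previous proofs

Hu, Lalonde and Leclercq [HLL] treated mod 2 homology, and integral homology under orientation assumptions, using Floer homology and a relative Seidel morphism. Sugimoto [S] used Morse complexes and gluing to extend the mod 2 statement to Hofer-small isotopies of non-exact Lagrangians.

Porcelli's proof needs neither Floer homology nor gluing. From discs with moving boundary conditions he builds a cobordism between $L$ and a manifold $P$ on which $\varphi\circ\mathrm{ev}\simeq\mathrm{ev}$. He then applies the Pontryagin–Thom construction. The cobordism rests on four inputs:

1. Gromov compactness for totally real boundary conditions [FZ];
2. Hofer's theorem that long discs approach finite-energy strips [H, Proposition 3], and the fact that such strips with boundary on $L$ are constant;
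3. transversality for generic $J$, with Gromov compactness used again to preserve the conclusion of (2);
4. convexity at infinity, when $M$ is non-compact.

Hirschi and Porcelli [HP, Remark 2.13] give a variant for $R$-cohomology that avoids (3). It still uses Hofer's compactness results, and it adds Atiyah duality for arbitrary compact subsets of manifolds. These two are the simplest proofs I know of.

### What is new

I keep Porcelli's cobordism strategy and the energy identity of [H, P], but use none of the four inputs.

Inputs (1), (2) and (4) are all replaced by Proposition 1, which is proved here in full. It concerns arbitrary smooth maps satisfying a pointwise inequality, and its proof involves no differential equation. We therefore need no bubbling analysis, mean value inequality, removal of singularities, limiting strips or maximum principle. We work on one fixed disc with one explicit family of boundary conditions. The structure $J$ is fixed, and input (3) is replaced by a finite-dimensional stabilisation, as in [HP], and Sard's theorem. The extension to geometrically bounded $M$ is a by-product.

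Deriving higher integrability from an isoperimetric inequality is a known technique for quasiconformal maps and minimal discs; see [Ge] and [LW, Theorem 1.4]. The observation made here is that relative exactness makes it work up to the boundary and *at every scale*, and that this is the only a priori estimate the theorem needs beyond the energy bound.

## 2. Preliminaries

Let $H_t$ generate $\psi^t$, with $\omega(\cdot,X_t)=dH_t$. After cutting off $H$ away from $\bigcup_t\psi^t(L)$ and reparametrising time, we may assume that $H$ has compact support in $(0,1)\times M$. This does not change $\varphi$. Extend $H$ by zero, so that $\psi^t=\mathrm{id}$ for $t\le0$ and $\psi^t=\psi^1$ for $t\ge1$.

We may also assume that $M$ is connected and geometrically bounded. Indeed, replace each Liouville factor by the completion of a Liouville subdomain whose interior contains the projections of $L$ and of the support of $H$. The new product is geometrically bounded. It deformation retracts to a region of the old one containing $L$, so relative exactness and (O) persist.

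Fix $J$ as in the definition, and write $|dv|^2=|v_x|^2+|v_y|^2$.

We use textbook facts about the equation
$$w_x+J_z(w)\big(w_y+Y_z(w)\big)=0,\qquad w:(D,\partial D)\to(M,L),\tag{1}$$
where the compatible structures $J_z$ and the vector fields $Y_z$ depend smoothly on $z\in\mathbb C$. Let $p>2$.

**Elliptic bootstrapping.** Solutions of class $W^{1,p}$ are smooth. Suppose a sequence of solutions, for coefficients converging in $C^\infty_{\rm loc}$, has images in a compact set and $\|dw\|_{L^p}$ bounded. Then a subsequence converges in $C^\infty$.

This is [MS, Theorems B.4.1 and B.4.2] applied to the graph of $w$, following Gromov. The graph has boundary on the totally real submanifold $\partial D\times L$ of $\mathbb C\times M$. It is holomorphic for the structure that equals $J_z$ on $TM$ and sends $\partial_x$ to $\partial_y-Y_z$.

**Fredholm property.** The left side of (1) is a smooth section of the bundle with fibres $L^p(w^*TM)$ over the Banach manifold of $W^{1,p}$ discs. At a null-homotopic solution, its derivative is a real Cauchy–Riemann operator, which is Fredholm of index $n$ [MS, §3.1 and Theorem C.1.10].

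We also use two facts of real analysis. The first is **Sobolev's inequality**: on a fixed round disc $B$ we have $\operatorname{diam}v(B)\le C\|dv\|_{L^p(B)}$. For maps to $M$, apply the scalar inequality to $\operatorname{dist}(v(\cdot),v(z_0))$.

The second is the local form of Gehring's lemma [Ge, GM], whose short proof is recalled in the appendix. Write $B_l$ for the open disc of radius $l$ about $0$. For a round disc $B$, write $kB$ for the concentric disc with $k$ times the radius, and $\operatorname{avg}_B$ for the mean over $B$.

**Gehring's lemma.** *For each $b\ge1$ there are $p>2$ and $C$ with the following property. If $g\ge0$ is bounded and measurable on $B_{2l}$, and*
$$(\operatorname{avg}_Bg^2)^{1/2}\le b\operatorname{avg}_{2B}g\qquad\text{whenever }2B\subset B_{2l},$$
*then $\|g\|_{L^p(B_l)}\le C\,l^{2/p-1}\|g\|_{L^2(B_{2l})}$.*

## 3. The estimate

Let $G$ be either the disc $D$ or the strip $S=\{|y|\le\pi/4\}$.

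**Proposition 1.** *Given $A,E>0$, there are $p>2$ and $C$ with the following property. Let $l>0$ and $\kappa\ge0$, and let $v:G\to M$ be a smooth map with*
$$v(\partial G\cap B_{2l})\subset L,\qquad \int_G|dv|^2\le E,\qquad |dv|^2\le A\,\omega(v_x,v_y)+\kappa^2.$$
*Then*
$$\|dv\|_{L^p(G\cap B_l)}\le C\,l^{2/p-1}(1+\kappa l).$$

*Proof.* Constants depend only on $A$, $E$ and $(M,\omega,J,L)$. Let $B$ be a round disc of radius $\rho$ with $\overline B\subset B_{2l}$. Put
$$\Omega=G\cap\overline B,\qquad\Gamma=G\cap\partial B,\qquad\ell=\int_\Gamma|dv|.$$
We claim that
$$\int_\Omega v^*\omega\le c_1\ell^2.\tag{2}$$

We may assume that the convex set $\Omega$ has interior, so it is a topological disc. Either $\Gamma$ is the whole circle, or it consists of at most two arcs and $v$ maps their endpoints and the rest of $\partial\Omega$ to $L$.

Suppose first that $\ell$ is less than a small constant $\delta$. Since $L$ is compact and embedded, the image of each arc can be closed up by a path in $L$ of length $O(\ell)$. Cone off each resulting loop in normal coordinates; if $\Gamma$ is the whole circle, cone off $v|_\Gamma$ itself. By bounded geometry, the cones have area $O(\ell^2)$. Attaching them to $v|_\Omega$ gives a sphere or a disc with boundary on $L$. Its symplectic area is zero by relative exactness, which proves (2) in this case. If instead $\ell\ge\delta$, then $\int_\Omega v^*\omega\le E\le E\delta^{-2}\ell^2$. This proves the claim.

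Extend $|dv|$ by zero outside $G$, and put $g=|dv|+\kappa$. The pointwise hypothesis and (2) give
$$\int_Bg^2\le2Ac_1\ell^2+4\pi\rho^2\kappa^2\le c_2^2\,(\ell+2\pi\rho\kappa)^2=c_2^2\Big(\int_{\partial B}g\Big)^2.$$
If $2B\subset B_{2l}$, apply this to the concentric discs of radius $s\in(\rho,2\rho)$, all of which contain $B$. Taking square roots and integrating over $s$ gives
$$\rho\,\|g\|_{L^2(B)}\le c_2\int_{2B}g.$$
This is the hypothesis of Gehring's lemma, with $b=4\sqrt\pi\,c_2$. The result follows because $\|g\|_{L^2(B_{2l})}\le\sqrt E+2\sqrt\pi\,\kappa l$. ∎

## 4. The discs

For $r\ge0$, call $w:(D,\partial D)\to(M,L)$ an *$r$-solution* if
$$u(z)=\psi^{ry}(w(z))$$
is $J$-holomorphic. We have $u_x=d\psi^{ry}w_x$ and $u_y=d\psi^{ry}w_y+rX_{ry}(u)$. So, with $J_t=(\psi^t)^*J$ and $Y_t=(\psi^t)^*X_t$, the condition is
$$w_x+J_{ry}(w)\big(w_y+rY_{ry}(w)\big)=0,\tag{3}$$
which has the form (1).

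The same formulas give $\omega(u_x,u_y)=\omega(w_x,w_y)+r\,\partial_x\big(H_{ry}(u)\big)$. Integrate over $D$, doing the last term first in $x$. Since $\int_Dw^*\omega=0$, we get a bound independent of $r$:
$$\tfrac12\int_D|du|^2=\int_Du^*\omega\le\int_0^1(\max H_t-\min H_t)\,dt.\tag{4}$$

We now apply Proposition 1 twice.

**Lemma 2.** *For every $r_0$, the set of pairs $(r,w)$, where $0\le r\le r_0$ and $w$ is an $r$-solution, is compact in the $C^\infty$ topology.*

*Proof.* Equation (3) says that $w_y=J_{ry}w_x-rY_{ry}$. Since $H$ has compact support, there is a constant $c$, depending on $r_0$, such that
$$|w_y|\le c(|w_x|+1),\qquad\omega(w_x,w_y)\ge c^{-1}|w_x|^2-c|w_x|.$$
Hence $|dw|^2\le A\,\omega(w_x,w_y)+\kappa^2$ for positive constants $A,\kappa$ independent of $(r,w)$. Integrating gives $\int_D|dw|^2\le\pi\kappa^2$.

Proposition 1, with $G=D$ and $l=1$, now bounds $\|dw\|_{L^p(D)}$ uniformly. By Sobolev's inequality the images have bounded diameter. They meet $L$ and $M$ is complete, so they lie in a fixed compact set. Elliptic bootstrapping finishes the proof. ∎

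**Lemma 3.** *As $r\to\infty$, we have $\operatorname{dist}\big(\varphi(w(i)),w(-i)\big)\to0$, uniformly over all $r$-solutions $w$.*

*Proof.* Write $r=\cosh4l$ with $l\ge1$. The function $\tanh$ maps $S$ conformally onto $D\setminus\{\pm1\}$, and
$$\operatorname{Im}\tanh(s\pm i\pi/4)=\pm1/\cosh2s.$$
Put $v=u\circ\tanh$. It sends the lower edge of $S$ into $L$. It sends $s+i\pi/4$ into $\psi^{r/\cosh2s}(L)$, which equals $\psi^1(L)=L$ when $|s|\le2l$.

Since $v$ is holomorphic, Proposition 1 applies with $G=S$, $A=2$ and $\kappa=0$. By (4) and the conformal invariance of energy, $E$ can be chosen independently of $r$. Sobolev's inequality on $\overline{B_{\pi/4}}\subset S$ then gives
$$\operatorname{dist}\big(u(i),u(-i)\big)=\operatorname{dist}\big(v(i\pi/4),v(-i\pi/4)\big)\le C'\,l^{2/p-1}\longrightarrow0.$$
Finally, $u(i)=\varphi(w(i))$ and $u(-i)=w(-i)$. ∎

## 5. The cobordism

**Lemma 4.** *There are a compact $(n+1)$-manifold $W$ with $\partial W=L\sqcup P$ and a smooth map $\mathrm{ev}:W\to L$ such that:*

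- *$\mathrm{ev}$ is the identity on $L$;*
- *$TW-\mathrm{ev}^*TL$ is $R$-orientable;*
- *$\varphi\circ\mathrm{ev}|_P\simeq\mathrm{ev}|_P$.*

*Proof.* Choose $\varepsilon>0$ so that any two pointwise $\varepsilon$-close maps into $L$ are homotopic. By Lemma 3 there is $r_0>0$ such that every $r_0$-solution satisfies
$$\operatorname{dist}\big(\varphi(w(i)),w(-i)\big)<\varepsilon.\tag{5}$$
Let $\mathcal B$ be the Banach manifold of null-homotopic $W^{1,4}$ discs. The solution set $K\subset[0,r_0]\times\mathcal B$ of (3) is compact by Lemma 2.

The $0$-solutions are holomorphic with zero area, so they are the constant maps to $L$. There the linearisation is the standard $\bar\partial$ operator on $(\mathbb C^n,\mathbb R^n)$. It has index $n$ and kernel $\mathbb R^n$, so it is surjective.

For $r>0$ we perturb the equation. Given a smooth compactly supported vector field $\eta_z$ on $M$, depending on $z$, put
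$$F(r,w,\eta)=w_x+J_{ry}(w)\big(w_y+rY_{ry}(w)+r\eta_z(w)\big).$$
For smooth $w$, every smooth section of $w^*TM$ has the form $z\mapsto\eta_z(w(z))$, and smooth sections are dense in $L^4$. So at each point of $K$, finitely many $\eta$ span the cokernel. Surjectivity is an open condition and $K$ is compact. Hence there is a finite-dimensional space $V$ of such fields for which the derivative of $F$ in $(w,\eta)$ is surjective along $K\times\{0\}$.

By the implicit function theorem, $K\times\{0\}$ has an open neighbourhood $U$ in $F^{-1}(0)\subset[0,r_0]\times\mathcal B\times V$ that is a manifold of dimension $n+1+\dim V$, with boundary where $r\in\{0,r_0\}$. Shrink $U$ so that $\overline U$ is compact and (5) holds on $U\cap\{r=r_0\}$.

By Sard's theorem, choose a small $\eta\in V$ that is a regular value of both $U\to V$ and $\partial U\to V$. Let $W\subset U$ be its fibre. The image of the compact set $\overline U\setminus U$ in $V$ misses $0$, so for small $\eta$ it misses $\eta$, and $W$ is compact. The perturbation vanishes at $r=0$, so for small $\eta$ the boundary of $W$ at $r=0$ consists of all the constant discs. Thus $\partial W=L\sqcup P$, where $P$ is the part at $r=r_0$, and $\mathrm{ev}|_L=\mathrm{id}$.

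By elliptic bootstrapping, $W$ maps continuously to $\mathcal D$. Its tangent space is the kernel of the derivative of $F$ in $(r,w)$. That derivative is surjective, and it is a real Cauchy–Riemann operator stabilised by one copy of $\mathbb R$. So $TW$ is stably $\mathrm{Ind}\oplus\mathbb R$, and (O) gives the second property.

Finally, (5) shows that the maps $w\mapsto w(-i)$ and $w\mapsto\varphi(w(i))$ are homotopic on $P$. Sliding the point $i$ along $\partial D$ to $-i$ deforms the second map to $w\mapsto\varphi(w(-i))$. This is the third property. ∎

## 6. Proof of the theorem

Choose an embedding $e:W\to\mathbb R^N$. Then $(r/r_0,\mathrm{ev},e)$ embeds $W$ in $[0,1]\times L\times\mathbb R^N$, transversely to the boundary. The normal bundle $\nu$ has rank $N$. Up to trivial summands it is the negative of $TW-\mathrm{ev}^*TL$, so it is $R$-orientable [R, Proposition V.1.10].

Collapsing the complement of a tubular neighbourhood gives a homotopy of maps to the Thom space,
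$$c_t:\Sigma^NL_+\to W^\nu,\qquad t\in[0,1].$$
The map $c_1$ lands in $P^\nu$. The map $c_0$ is a homotopy equivalence onto $L^\nu$, because $L$ is embedded in $L\times\mathbb R^N$ as a graph. Therefore the inclusion $L^\nu\to W^\nu$ factors, up to homotopy, through $P^\nu$.

An $R$-orientation of $\nu$ gives Thom equivalences $X^\nu\wedge R\simeq\Sigma^NX_+\wedge R$ for $X=L,P,W$, compatible with the inclusions $\iota_L:L\to W$ and $\iota_P:P\to W$ [R, Theorem V.1.15]. So there is a map
$$s:\Sigma^\infty_+L\wedge R\to\Sigma^\infty_+P\wedge R\qquad\text{with}\qquad\iota_L\simeq\iota_P\circ s.$$
By Lemma 4, as self-maps of $\Sigma^\infty_+L\wedge R$,
$$\varphi=\varphi\circ\mathrm{ev}\circ\iota_L\simeq\varphi\circ\mathrm{ev}\circ\iota_P\circ s\simeq\mathrm{ev}\circ\iota_P\circ s\simeq\mathrm{ev}\circ\iota_L=\mathrm{id}.$$
Restrict this homotopy along the unit $\Sigma^\infty_+L\to\Sigma^\infty_+L\wedge R$, and extend it $R$-linearly. The result is a homotopy of $R$-module maps from $\varphi$ to the identity. ∎

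## Appendix. Proof of Gehring's lemma

This is the standard covering argument. By scaling, assume that $l=1$ and $\int_{B_2}g^2=1$. Put $\sigma(z)=2-|z|$ and $h=\sigma g$ on $B_2$.

Let $\lambda\ge20$, and let $z$ be a Lebesgue point of $g^2$ with $h(z)>\lambda$. For discs $B$ of radius $\rho\le\sigma(z)$ about $z$, consider $\sigma(z)^2\operatorname{avg}_Bg^2$. This exceeds $\lambda^2$ for small $\rho$, and it is at most $400/\pi<\lambda^2$ for $\rho\ge\sigma(z)/20$. Take the largest $B$ for which it equals $\lambda^2$.

On $10B$ we have $\sigma(z)/2\le\sigma\le2\sigma(z)$. Maximality of $B$ and the hypothesis give, respectively,
$$\operatorname{avg}_{10B}h^2\le4\lambda^2,\qquad\lambda\le2b\operatorname{avg}_{2B}h.$$
Points with $h\le\lambda/(4b)$ contribute at most $\lambda/2$ to the last expression. Hence
$$\int_{10B}h^2\le100\lambda^2\operatorname{area}(2B)\le400\,b\lambda\int_{2B\cap\{h>\lambda/(4b)\}}h.$$
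By Vitali's covering lemma, there are countably many such $B$ for which the discs $2B$ are disjoint and the discs $10B$ cover almost all of $\{h>\lambda\}$. Summing gives
$$\int_{\{h>\lambda\}}h^2\le400\,b\lambda\int_{\{h>\lambda/(4b)\}}h.$$
Multiply by $\theta\lambda^{\theta-1}$, where $0<\theta\le1$, and integrate over $\lambda\ge20$:
$$\int h^{2+\theta}-20\int h^2\le6400\,b^3\theta\int h^{2+\theta}.$$
All the integrals are finite because $g$ is bounded. Taking $\theta=1/(12800\,b^3)$ gives $\int h^{2+\theta}\le40\int h^2\le160$. Since $g\le h$ on $B_1$, the lemma holds with $p=2+\theta$. ∎
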